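\documentclass[english,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{The $2k_F$ roton of a one-dimensional Fermi superfluid with
spin-orbit coupling\\ beyond the random phase approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random phase approximation predicts a roton near $q=2k_F$ in the
topological phase of a one-dimensional Fermi superfluid with Raman spin-orbit
coupling. We study this excitation in the full many-body model. At every
coupling, the excitation threshold is symmetric about $2k_F$, and a
Feynman-type inequality shows that a gap at $2k_F$ excludes the parity order
of the Bardeen-Cooper-Schrieffer (BCS) phase. For strong attraction we prove
that this order exists, together with a pairing gap that is uniform in the
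volume. There the BCS phase has a zero-energy mode at $2k_F$. For weak
attraction we prove when the Bragg spectrum of the topological phase shows a
roton at finite resolution. The criterion is a local minimum of the
quasi-particle spectrum at $k=0$. Finally, within Luttinger liquid theory, the
roton is a power-law edge whose exponent is fixed by the Luttinger parameter
and by the dependence of the gap on the chemical potential.
\end{abstract}
\maketitle

\section{Introduction}

Raman lasers generate spin-orbit coupling (SOC) and an effective Zeeman field
in atomic Fermi gases \cite{SOC}. In one dimension (1D), an attractive gas can
then pass from a Bardeen-Cooper-Schrieffer (BCS) superfluid to a topological
superfluid \cite{MF}. No local order parameter separates the two. It is
therefore natural to look for a difference in the dynamic structure factor,
which Bragg spectroscopy measures \cite{Bragg}.

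Gao, He, Zhao, Peng and Zou \cite{Gao} computed this quantity in the random
phase approximation (RPA). They found a sharp roton near $q=2k_F$, at all
couplings they tried and only in the topological phase. They attributed it to
the move of the global quasi-particle minimum from $k=0$ to $k\simeq2k_F$.
Later work carried the same method to two dimensions \cite{Zhao}. The RPA,
however, starts from a pair condensate, which a 1D gas does not have.

Beyond mean field, the closest work is the bosonization of Ruhman, Berg and
Altman \cite{RBA} and of Kane, Stern and Halperin \cite{KSH}. In these
theories the BCS phase is a liquid of pairs with a single-particle gap, and
the topological phase is connected to a one-band Fermi sea. A phase slip leaves
a quasi-particle behind only in the topological phase \cite{KSH}, a picture
that guides the present paper. Static correlations have been computed
numerically \cite{Chan}, and the response of SOC wires has been obtained by
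bosonization \cite{Pedder}. Rigorous results exist for a wire coupled to a
bulk superconductor \cite{LL}, and for gapless magnets whose classical limit
orders at positive temperature \cite{YL}. Neither setting covers an isolated
1D gas, and the Bethe ansatz \cite{GY} is unavailable when both SOC and the
Zeeman field are present.

In this paper we prove four theorems about the microscopic model. The first two
hold at any coupling. They explain why the roton sits at $2k_F$ and why it
cannot coexist with BCS order. The third is our main result: at strong
attraction that order is present, and the spectrum is gapless at $2k_F$. The
fourth gives the roton criterion at weak attraction. We then derive the roton
line shape, which is the only step that relies on an effective theory.

Section II sets up the model and the tools. Section III contains the results
and Sec.~IV our conclusions. The longer proofs are in the appendix.

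\section{Methods}

\subsection{Model and Hamiltonian}

We take the model of Ref.~\cite{Gao} at zero temperature, with $\hbar=1$. The
gauge transformation
$\psi_{\uparrow,\downarrow}\to e^{\pm ik_Rx}\psi_{\uparrow,\downarrow}$ leaves
both spin densities unchanged and gives
\begin{align}
H={}&\sum_j\Big[\frac{(p_j+k_R\sigma_j^z)^2}{2m}-h\sigma_j^x-\mu\Big]
\nonumber\\
&+g\sum_{i<j}\delta(x_i-x_j).
\end{align}
Here $g\le0$, $h\ge0$ and $k_R\ge0$, and the atoms live on a ring of length
$L$. Let $E_0$ be the lowest energy over all particle numbers, and let
$\bar H=H-E_0$. We choose a ground state $\Omega$ with definite particle number
$N$ and momentum $P_0$. Averages without a subscript refer to $\Omega$.

We write $n=N/L$, $k_F=\pi n/2$, $E_F=k_F^2/2m$, $E_R=k_R^2/2m$,
$\lambda=k_R/m$ and $\gamma=m|g|/n$. At $h=0$ two atoms form a dimer of size
$a=2/(m|g|)$ and binding energy $\epsilon_b=1/(ma^2)$.

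\subsection{Localization and local bounds}

Let $\chi$ be a real, symmetric Lipschitz function of the positions. The
standard localization formula \cite{IMS} is
\begin{equation}
\av{\chi\Phi,\bar H\chi\Phi}={\rm Re}\av{\chi^2\Phi,\bar H\Phi}
+\frac{\av{|\nabla\chi|^2}_\Phi}{2m},\label{IMS}
\end{equation}
where $\nabla$ acts on all positions. Suppose $\sum_\alpha\chi_\alpha^2=1$ on
the support of $\Phi$. Splitting $\Phi$ into the pieces $\chi_\alpha\Phi$ then
costs the energy $\sum_\alpha\av{|\nabla\chi_\alpha|^2}_\Phi/2m$.

For a region $I$, let $N_I$ be the number of atoms in it. Let
$V_I=\int_I\Gamma^\dagger\Gamma\,dx$ with
$\Gamma=\psi_\downarrow\psi_\uparrow$, so that the total interaction is $gV$.
The next lemma, proved in the appendix, makes our estimates uniform in $L$.

\begin{lemma}\label{local}
Use units with $2m=1$, and let $|g|,|\mu|,h\le C_0$ and $L\ge2$. For every
interval $I$ of length at most $1$,
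\begin{equation}
N_I+V_I\le\bar H+C,
\end{equation}
where $C$ depends only on $C_0$.
\end{lemma}

\subsection{Dynamic structure factor and parity order}

With $\rho_q^n=\sum_je^{iqx_j}$ and $\rho_q^s=\sum_j\sigma_j^ze^{iqx_j}$, the
density and spin dynamic structure factors are
\begin{equation}
S_{n/s}(q,\omega)=\frac1L
\av{\rho_q^{n/s}\Omega,\,\delta(\omega-\bar H)\rho_q^{n/s}\Omega}.
\end{equation}
Both vanish below the threshold $\varepsilon(q)$, defined as the lowest
eigenvalue of $\bar H$ with $N$ atoms and momentum $P_0+q$.

Pairing is detected by the parity order parameter
\begin{equation}
\mathcal O=\frac1L\int_0^L\av{(-1)^{N_{[0,x]}}}\,dx.\label{O}
\end{equation}
A nonzero limit of $\mathcal O$ means that even a very long segment remembers
that atoms come in pairs. This is the usual nonlocal signature of the
non-topological paired phase \cite{parity}.

\section{Results}

\subsection{Position of the roton}

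\begin{theorem}\label{T1}
Let $P_0\in\{0,\pm2k_F\}$ and $s=16E_F/N$. For all $g$, $h$, $k_R$ and $q$,
\begin{equation}
\Big|\sqrt{\varepsilon(4k_F-q)+s/4}-\sqrt{\varepsilon(q)+s/4}\Big|\le2\sqrt s.
\end{equation}
\end{theorem}

The condition on $P_0$ holds for every nondegenerate ground state, and also
for a one-band Fermi sea.

\emph{Proof.} We use the twist $U=\exp(2\pi i\sum_jx_j/L)$ of Bloch and of
Lieb, Schultz and Mattis \cite{LSM}. It adds the momentum $4k_F$. If a
normalized state $\Phi$ has $\av{\bar H}_\Phi=e$, then $U^l\Phi$ has energy
$e+lt+l^2s$, where $t$ is $2\pi$ times the current in $\Phi$. This energy is
nonnegative for every integer $l$. Taking $l$ nearest to $-t/2s$ gives
$t^2\le4s(e+s/4)$. The energies $e'$ of $U^{\pm1}\Phi$ therefore obey
\[
\sqrt{e'+s/4}\le\sqrt{e+s/4}+\sqrt s .
\]
The reflection $x\to-x$, combined with $\prod_j\sigma_j^x$, commutes with $H$
and reverses the momentum. One reflection and at most two twists connect the
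momenta $P_0+q$ and $P_0+4k_F-q$, in either direction. $\square$

In the thermodynamic limit the threshold is thus symmetric about $2k_F$. If it
has a single roton minimum in $0<q<4k_F$, that minimum lies exactly at $2k_F$,
whatever the values of $\gamma$ and $k_R$.

\subsection{Roton gap and parity order}

For real $\theta$ and $q\in(2\pi/L)\mathbb Z$, define the counting correlator
\begin{equation}
\Sigma_\theta(q)=\int_0^Le^{iqx}\av{e^{i\theta(N_{[0,x]}-nx)}}\,dx .
\end{equation}

\begin{theorem}\label{T2}
For all $g$, $h$ and $k_R$ one has $\Sigma_\theta(q)\ge0$. When it is nonzero,
\begin{equation}
\frac{\varepsilon(q)+\varepsilon(-q)}2\le\frac n{2m}
\bigg[\frac{2|\sin(\theta/2)|}{\sqrt{\Sigma_\theta(q)}}
+\frac{|\theta|}{\sqrt L}\bigg]^2.\label{count}
\end{equation}
In particular, for even $N$,
\begin{equation}
\frac{\varepsilon(2k_F)+\varepsilon(-2k_F)}2\le\frac n{2mL}
\Big[\frac2{\sqrt{\mathcal O}}+\pi\Big]^2.\label{par}
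\end{equation}
\end{theorem}

\emph{Proof.} Let $\{\cdot\}$ denote the fractional part, and set
\[
F=\int_0^Le^{iqy}U_y\,dy,\qquad U_y=e^{i\theta\sum_j\{(x_j-y)/L\}}.
\]
The states $F\Omega$ and $F^*\Omega$ have momenta $P_0\pm q$. Since
$U_y^*U_{y+x}=e^{i\theta(N_{[y,y+x]}-nx)}$, both have squared norm
$L\Sigma_\theta(q)$. As a function of $x_j$, $U_y$ has a uniform phase slope
and one jump, at $x_j=y$. After the $y$ integration $F$ is Lipschitz, with
\[
|\partial_jF-i\theta F/L|=|1-e^{i\theta}|=2|\sin(\theta/2)|.
\]
Apply Eq.~(\ref{IMS}) to the real and imaginary parts of $F$, using
$\bar H\Omega=0$. The two unnormalized trial energies add up to
$\av{|\nabla F|^2}/m$. The triangle inequality then gives Eq.~(\ref{count}).
For even $N$ the momentum $2k_F$ is allowed, and $\Sigma_\pi(2k_F)=L\mathcal O$.
$\square$

The limit $\theta\to0$ of Eq.~(\ref{count}) is Feynman's bound \cite{Feynman}.
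The case $\theta=\pi$ is a nonlocal version of the argument of Horsch and von
der Linden \cite{HvL}. Suppose that $\varepsilon(\pm2k_F)$ tends to a roton gap
$\Delta_r>0$. Then
\begin{equation}
\limsup_{L\to\infty}\int_0^L\av{(-1)^{N_{[0,x]}}}\,dx\le\frac{2n}{m\Delta_r}.
\label{excl}
\end{equation}
A roton gap therefore excludes parity order, at any coupling.

The trial state has a simple meaning. For $\theta=\pi$, $q=2k_F$ and
$x_1<\dots<x_N$, the function $F$ is a half twist multiplied by
$L-2\sum_i(x_{2i}-x_{2i-1})$. This factor measures how much neighboring atoms
pair up. The mode at $2k_F$ is thus a fluctuation of the dimerization of the
liquid, and it must be soft once the liquid is dimerized.

\subsection{Soft mode of the BCS superfluid}

We now show that parity order does occur in the interacting SOC gas.

\begin{theorem}\label{T3}
For every $\beta\in(0,1]$ there are $\eta>0$ and $L_0$, depending only on
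$\beta$, with the following property. Suppose that $L\ge L_0a$ and
\begin{gather}
h\le(1-\beta)\epsilon_b/2,\qquad hk_Ra\le\eta\,\epsilon_b/2,\nonumber\\
-\epsilon_b\le\mu\le-(1-\eta)\epsilon_b/2 .
\end{gather}
Then:

(i) $\bar H\ge\beta\epsilon_b/24$ on all states with an odd number of atoms;

(ii) $\mathcal O\ge1/100$;

(iii) $\varepsilon(\pm2k_F)\le500E_F/N$, unless $\Omega$ is the vacuum.
\end{theorem}

The window of $\mu$ is the dilute regime $\gamma\gg1$. It covers a finite range
of densities as $L\to\infty$, because well separated dimers have negative energy
for $\mu>-\epsilon_b/2$. The condition on $k_R$ is mild, since
$k_Ra=\pi k_R/(\gamma k_F)$. The allowed field comes arbitrarily close to
$\epsilon_b/2$, where the dilute paired phase ends at $k_R=0$ \cite{GY}.

The proof is in the appendix. Its idea is as follows. An unpaired atom is a
domain wall of the sign $(-1)^{N_{[0,x]}}$. The average of this sign over a
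length $r$ depends only weakly on each atom. By Eq.~(\ref{IMS}), measuring it
coarsely costs an energy of order $1/r$. A domain wall can therefore be located
by repeated bisection, at a total cost that is small and independent of $L$.
Removing the wall then gains a fixed fraction of $\beta\epsilon_b$. The argument
needs no gap for the phonons and no positivity of the wave function.

In the regime of Theorem~\ref{T3} the threshold returns to zero at $2k_F$. This
soft mode has no counterpart in the RPA spectrum of the BCS phase in
Ref.~\cite{Gao}, where the lowest branch rises monotonically.

\subsection{Roton of the topological superfluid}

At weak attraction the topological phase occupies the region $|\mu-E_R|<h$,
$k_R>0$ \cite{MF,RBA}. The ideal-gas bands are
\begin{equation}
\xi_\pm(k)=\frac{k^2}{2m}+E_R-\mu\pm b_k,\quad b_k=\sqrt{h^2+\lambda^2k^2}.
\end{equation}
In this region $\xi_-(0)<0<\xi_+(0)$, and $\xi_-$ is convex in $k^2$. There is
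thus one pair of Fermi points $\pm Q$, with velocity $v_0>0$, and $Q=2k_F$.

A Bragg measurement with finite resolution yields
\begin{equation}
\mathcal I_L(g)=\frac1L\sum_q|f(q)|^2\int\varphi(\omega)
S_{n/s}(q,\omega)\,d\omega,
\end{equation}
where $f$ and $\varphi$ are smooth and have compact support.

\begin{theorem}\label{T4}
Fix $k_R>0$, $|\mu-E_R|<h$, $f$ and $\varphi$. For small $|g|$ and large $L$,
\begin{equation}
|\mathcal I_L(g)-\mathcal I_L(0)|\le C\big(|g|^{1/4}+L^{-1/2}\big),
\label{weak}
\end{equation}
with $C$ independent of $g$ and $L$. For small $p$, both limiting spectra have
the lower edge
\begin{equation}
\omega_0(Q+p)=b_p-|\mu-E_R-p^2/2m|.\label{edge}
\end{equation}
This edge has a roton minimum at $2k_F$, of energy $h-|\mu-E_R|$, if and only if
\begin{equation}
\mu>E_R\quad\text{or}\quad h<2E_R.\label{crit}
\end{equation}
\end{theorem}

\emph{Proof.} Equation (\ref{weak}) is proved in the appendix. For the edge,
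consider ideal-gas transitions $k\to k+Q+p$, first at $p=0$.

Within the lower band, $0\le k\le Q$. Convexity in $k^2$ gives
\[
\xi_-(k+Q)-\xi_-(k)\ge|\xi_-(0)|(1+2k/Q),
\]
so the only minimum is at $k=0$. Between the bands the energy is at least
$\xi_+(0)$, with equality only at $k=-Q$.

Both minima lie at an endpoint of the allowed range of $k$, where the slope is
$v_0\neq0$. They therefore stay at the endpoints for small $p$. The edge is
$\min[-\xi_-(p),\xi_+(p)]$, which is Eq.~(\ref{edge}). The squared density and
spin matrix elements at $p=0$ are $(1\pm c)/2$, with $c=h/b_Q<1$, so both
spectra have weight at the edge.

The curvature of Eq.~(\ref{edge}) is $(2E_R/h+1)/m$ for $\mu>E_R$, and
$(2E_R/h-1)/m$ otherwise. When it vanishes, the quartic term is negative. This
gives Eq.~(\ref{crit}). $\square$

Equation (\ref{edge}) is the lower quasi-particle branch $D_k$ of
Ref.~\cite{Gao} at zero pairing field, evaluated at $k=q-2k_F$. The roton is
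therefore a quasi-particle near $k=0$. A second, soft quasi-particle at the
Fermi point supplies the momentum $2k_F$.

This refines the mechanism proposed in Ref.~\cite{Gao}. For $h>2E_R$ and
$\mu<E_R$ the global minimum of $D_k$ is at $2k_F$, yet the edge has a maximum
there. A roton also requires $D_k$ to keep a local minimum at $k=0$.

\subsection{Line shape at $q=2k_F$}

Here we use the mobile impurity theory of threshold singularities \cite{IG},
with its usual assumptions. The low-energy modes form one Luttinger liquid, and
the gapped threshold is a single smooth branch. The coupling need not be weak.

Let $\kappa=\partial n/\partial\mu$, and let a phase gradient $A$ carry the
current $\mathcal DA$. The Luttinger parameter is $K=\pi\sqrt{\kappa\mathcal D}$
and the sound velocity is $v=\sqrt{\mathcal D/\kappa}$. The twist and the
reflection of Theorem~\ref{T1} now give
\begin{align*}
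\varepsilon(q+4k_F;A)&=\varepsilon(q;A)+2\pi\mathcal DA,\\
\varepsilon(-q;-A)&=\varepsilon(q;A).
\end{align*}
Hence $\partial_q\varepsilon=0$ and $\partial_A\varepsilon=\pi\mathcal D$ at
$q=2k_F$, $A=0$. These two relations take the place of Galilean invariance,
which SOC breaks. A roton at rest at the origin is described by
\begin{align}
H_{\rm eff}={}&\int dx\Big[\frac{\delta n^2}{2\kappa}
+\frac{\mathcal DA^2}2\Big]+\Delta_r\nonumber\\
&+\frac{d\Delta_r}{dn}\,\delta n(0)+\pi\mathcal DA(0).
\end{align}
Its recoil energy is quadratic in the phonon momentum and can be dropped near
threshold.

Completing the squares shows that the roton binds $\nu=-d\Delta_r/d\mu$ atoms
and a phase jump of magnitude $\pi$. This cloud is a coherent state of phonons.
Its energy per interval $d|k|$ is
\[
\frac1\pi\Big(\frac{\nu^2}{2\kappa}+\frac{\pi^2\mathcal D}2\Big)=v\alpha,
\qquad\alpha=\frac K2+\frac{\nu^2}{2K},
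\]
so it contains $\alpha\,dk/k$ phonons. The Bragg pulse creates the roton without
the cloud. The time correlation function is then proportional to
\[
e^{-i\Delta_rt}\exp\Big[-\alpha\int\frac{dk}k(1-e^{-ivkt})\Big]
\propto e^{-i\Delta_rt}\,t^{-\alpha}.
\]
Just above threshold this gives
\begin{gather}
S_{n/s}(2k_F,\omega)\propto(\omega-\Delta_r)^{\alpha-1},\nonumber\\
\alpha=\frac K2+\frac1{2K}\Big(\frac{d\Delta_r}{d\mu}\Big)^2.\label{shape}
\end{gather}
Since $\alpha\ge K/2>0$, the undamped RPA pole does not survive. The edge
diverges only if $\nu^2<K(2-K)$.

To first order in $g$ these quantities have closed forms. Two atoms with Bloch
vectors $\mathbf s$ and $\mathbf s'$ have the interaction energy
$g(1-\mathbf s\cdot\mathbf s')/2L$. The self-energy is therefore $g(n-s_xM)/2$,
where $M=(h/\pi\lambda)\,{\rm arsinh}(\lambda Q/h)$ is the spin density of the
Fermi sea. Also $s_x=c$ at the Fermi points, $s_x=\pm1$ at $k=0$, and $dM/dn=c$.
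The gap is the smaller of
\begin{equation}
\Delta_\mp=h\mp\Big(b_Q-\frac{Q^2}{2m}\Big)+\frac{gM}2(1\mp c),
\end{equation}
with $Q=2k_F$. The upper sign refers to a hole in the lower band, and the lower
sign to an atom in the upper band. Differentiating the $k=0$ energies, with
$\kappa=1/\pi v_0$ at leading order, gives $|\nu|=1+|g|(1\mp c)/2\pi v_0$.
Because $\alpha=|\nu|+(K-|\nu|)^2/2K$ and $K=1+O(g)$,
\begin{equation}
\alpha-1=\frac{|g|(1\mp c)}{2\pi v_0}+O(g^2).
\end{equation}
The hole case has the form known for spinless fermions \cite{Pustilnik}. Weak
attraction turns the ideal-gas step into a continuous onset.

\section{Conclusions and outlook}

We have replaced the RPA description of the $2k_F$ roton by statements about
the full model. Its position follows from an exact symmetry of the threshold.
Its gap and the parity order exclude each other through Eq.~(\ref{excl}), which
relates Bragg spectroscopy to atom counting. At strong attraction the BCS phase
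has parity order, a uniform pairing gap and a zero-energy mode at $2k_F$. At
weak attraction the topological phase shows a roton under condition
(\ref{crit}).

Three points remain open. The constant $\eta$ in Theorem~\ref{T3} is not
explicit, so at the coupling $\gamma=\pi$ of Ref.~\cite{Gao} we can apply only
Theorems~\ref{T1} and \ref{T2} and Eq.~(\ref{shape}). Theorem~\ref{T3} locates
the soft mode but does not bound its Bragg weight. Theorem~\ref{T4} shows that
the weight below the roton is small uniformly in $L$, but a strictly positive
threshold at $g\ne0$ is not proved, and it is assumed in Sec.~III\,E.

\section{Appendix}

Throughout, $2m=1$, and $C$ denotes constants independent of $L$. Operator
inequalities are meant as quadratic forms.

\subsection{Proof of Lemma \ref{local}}

Let $J$ be an interval of length between $1$ and $2$, and let $T_J$ be the
kinetic energy in it, including SOC. Gauge away $k_R$ on $J$ and expand in
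Neumann modes. The Pauli principle gives $N_J^3\le C(T_J+1)$.

Split $\psi_\uparrow(x)$ at a wave number $\Lambda\ge1$. The Pauli principle
below $\Lambda$ and the Cauchy-Schwarz inequality above it give
$\psi_\uparrow^\dagger\psi_\uparrow\le C(\Lambda+T_J/\Lambda)$. Summing over the
positions of the down atoms gives $V_J\le CN_J(\Lambda+T_J/\Lambda)$. Choose
$\Lambda$ to be a large multiple of $N_J$. For every $\epsilon>0$ we obtain
\begin{equation}
N_J+V_J\le\epsilon T_J+C_\epsilon.\label{stab}
\end{equation}

The operator $H'=H-N_I-V_I$ has the same form as $H$, with bounded functions
$\mu(x)$ and $g(x)$. Let $\Omega'$ be its ground state over all particle numbers,
with energy $E'$. Let $\tau(x)$, $n(x)$ and $n_2(x)$ be the densities of kinetic
energy, atoms and $V$ in this state. Put $W(x)=e^{-{\rm dist}(x,I)}$.

Test the eigenvalue equation against $\sum_jW(x_j)\Omega'$. In the $j$th term,
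the part of $H'-E'$ that does not involve atom $j$ is nonnegative, because $E'$
also bounds the energy of one atom fewer. The remaining terms give
\[
\int\big(W\tau+\tfrac12W'n'\big)\le C\int W(n+n_2).
\]
Since $|W'|\le W$ and $|n'|\le2\sqrt{n\tau}\le n+\tau$, we get
$\int W\tau\le C\int W(n+n_2)$.

Now tile the ring by intervals $J$ and sum Eq.~(\ref{stab}) with the weight $W$.
This gives $\int W(n+n_2)\le C\epsilon\int W\tau+CC_\epsilon$. For small
$\epsilon$ the two inequalities imply $\av{N_I+V_I}_{\Omega'}\le C$. Hence
$H'\ge E'\ge E_0-C$, which is the lemma. $\square$

\subsection{Proof of Theorem \ref{T3}}

Set $a=1$. Then $g=-4$, $\epsilon_b=2$, $h\le1-\beta$, $hk_R\le\eta$ and
$-2\le\mu\le-1+\eta$. The constant in Lemma~\ref{local} is universal. We will
choose a small density $\bar n$, then a large length $R$, then $\eta$.

\emph{Input from the Gaudin-Yang model.} Let $Y=T-4V+N$ on the line, where $T$
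is the kinetic energy without SOC. We use two exact results \cite{GY}.

(a) The only bound state is the singlet dimer, so
$T-4V\ge-2\min(N_\uparrow,N_\downarrow)$.

(b) The ground-state energy density $e_Y(n)$ of $Y$ for the balanced gas is
convex, vanishes at $n=0$, and is positive for $n>0$. At low density
$e_Y\simeq\pi^2n^3/48$.

By (a), $Y\ge|\sum_j\boldsymbol\sigma_j\cdot\mathbf e|$ for every unit vector
$\mathbf e$. In particular $Y\ge0$, and $Y\ge1$ for odd $N$. Rescaling (a) gives
$T-8V\ge-4N$, so $N+V\le2N+Y$.

A state of $N$ atoms confined to a length $r$ has $\av Y\ge re_Y(N/r)$. To see
this, place copies of it side by side and reverse the spins in every second copy.
By (b), for every $\bar n>0$ such states obey
\begin{equation}
N\le\bar nr+C_{\bar n}Y,\qquad C_{\bar n}=\bar n/e_Y(\bar n).\label{press}
\end{equation}

\emph{Step 1: atoms in a window.} Consider atoms confined to a length
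$r\le2R+4$. Undo the gauge transformation. The direction of the Zeeman field then
differs from its value at the center by at most $k_Rr$. Hence
\[
H\ge(1-h)Y-\eta(r+1)N.
\]
Use Eq.~(\ref{press}) with $\bar n=1$. If $\eta$ is small enough for the given
$R$,
\begin{equation}
H\ge\frac\beta2Y-\frac\beta{100}.\label{window}
\end{equation}

\emph{Step 2: cutting out a window.} For $0\le z_2-z_1\le2R+2$, let
$Z=[z_1-1,z_1]\cup[z_2,z_2+1]$. Choose $\chi_{\rm in}=\cos\vartheta$ and
$\chi_{\rm out}=\sin\vartheta$, where $\vartheta$ is zero on $[z_1,z_2]$, linear
on $Z$, and $\pi/2$ elsewhere. Let $\Phi$ be normalized, with
$E=\av{\bar H}_\Phi$. For each subset $S$ of the atoms put
\[
\Phi_S=\prod_{j\in S}\chi_{\rm in}(x_j)
\prod_{j\notin S}\chi_{\rm out}(x_j)\,\Phi .
\]
We write $\av\cdot_{\rm in}$ for the expectation in $\Phi_S$ of an operator
acting on the atoms in $S$, summed over $S$.

This splitting costs $(\pi^2/4)\av{N_Z}_\Phi$. The interaction between the two
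groups is at least $-2\av{V_Z}_\Phi$, because
$2\chi_{\rm in}^2\chi_{\rm out}^2$ is at most $1/2$ and vanishes outside $Z$.
Each $\Phi_S$ is antisymmetric within each group, so the outer group has energy at
least $E_0$. Equation (\ref{window}) for the inner group gives
\begin{equation}
\frac\beta2\av Y_{\rm in}\le E+4\av{N_Z+V_Z}_\Phi+\frac\beta{100}.\label{cut}
\end{equation}

\emph{Step 3: a disordered window costs energy.} For $I=[y,y+r]$ with $r\le L$,
define
\begin{equation}
w(I)=\Big|\frac1r\int_y^{y+r}(-1)^{N_{[y,z]}}\,dz\Big|.
\end{equation}
This function of the positions is continuous, since an atom crossing $y$ only
reverses the overall sign. Moreover $|\partial_jw|\le2/r$, and $\partial_jw=0$
for $x_j\notin I$.

Let $I$ have length $r_0\in[R,2R]$, and let $\Phi$ vanish wherever $w(I)>1/2$. We
claim that $E\ge\beta/8$. Suppose instead that $E<\beta/8$.

First take $[z_1,z_2]=I^+$, the interval $I$ extended by $1$ at each end.
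Lemma~\ref{local} and Eq.~(\ref{cut}) give $\av Y_{\rm in}\le C/\beta$. By
Eq.~(\ref{press}),
\begin{align*}
\av{N_{I^+}+V_{I^+}}_\Phi&\le\av{2N+Y}_{\rm in}\\
&\le2\bar n(r_0+4)+(2C_{\bar n}+1)C/\beta .
\end{align*}

Next let $z_1$ and $z_2$ be the smaller and larger of two independent uniform
points of $I$. A given point lies in $Z$ with probability at most $4/r_0$. The
mean of $\av{N_Z+V_Z}_\Phi$ is thus at most $4/r_0$ times the last bound. We make
it less than $\beta/100$ by choosing $\bar n$ small and then $R$ large.

For a fixed configuration, $N_{[z_1,z_2]}$ is odd with probability
$[1-w(I)^2]/2\ge3/8$. The size of $S$ equals $N_{[z_1,z_2]}$ unless $Z$ contains
an atom. Since $Y\ge1$ for odd particle number, the mean of $\av Y_{\rm in}$ is at
least $3/8-\beta/100$. Averaging Eq.~(\ref{cut}) gives
\[
E\ge\frac\beta2\Big(\frac38-\frac1{100}\Big)-\frac{5\beta}{100}>\frac\beta8 .
\]
This contradiction proves the claim.

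\emph{Step 4: bisection.} Write $L=2^{k_*}r_0$ with $r_0\in[R,2R]$, and let
$r_k=2^kr_0$. Put $d_k=1/(16k^2)$, $w_0=1/2$ and $w_k=w_{k-1}-2d_k$. Then
$w_k>1/4$ for all $k$.

Call a state admissible at level $k$ if, for some interval $I$ of length $r_k$, it
vanishes wherever $w(I)>w_k$. Let $e_k$ be the infimum of $\av{\bar H}$ over
normalized admissible states. Step 3 says that $e_0\ge\beta/8$.

Let $\Phi$ be admissible at level $k\ge1$, and fix a configuration in its support.
The signed average over $I$ is the mean of the signed averages over its two
halves. By continuity, some subinterval of length $r_k/2$ has the same signed
average as $I$. Sliding that subinterval by $d_kr_k/4$ changes its average by at
most $d_k$.

Take the subintervals $I_\alpha$ of length $r_k/2$ whose left ends are spaced by
$d_kr_k/4$. There are at most $3/d_k$ of them, and they do not depend on the
configuration. At least one of them has $w(I_\alpha)\le w_k+d_k$.

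Let $u_\alpha$ be $1$ for $w(I_\alpha)\le w_k+d_k$, zero for
$w(I_\alpha)\ge w_{k-1}$, and linear in between. Define
\begin{equation}
\chi_\alpha=\frac{u_\alpha}{\max(1,|u|)},\qquad|u|^2=\sum_\alpha u_\alpha^2.
\label{part}
\end{equation}
Then $\sum_\alpha\chi_\alpha^2=1$ on the support of $\Phi$, and each
$\chi_\alpha\Phi$ is admissible at level $k-1$. The map $u\mapsto\chi$ is the
projection on the unit ball, so it does not increase distances. Therefore
\[
\sum_\alpha|\nabla\chi_\alpha|^2\le\sum_\alpha|\nabla u_\alpha|^2
\le\frac3{d_k}\Big(\frac4{d_kr_k}\Big)^2N_I .
\]
Lemma~\ref{local} gives $\av{N_I}_\Phi\le Cr_k(1+E)$. Equation (\ref{IMS}) then
yields
\begin{equation}
1+e_{k-1}\le(1+e_k)\Big(1+\frac C{d_k^3r_k}\Big).
\end{equation}
The sum $\sum_k1/(d_k^3r_k)$ is at most $C/R$, independently of $k_*$. If $R$ was
chosen large enough, it follows that
\begin{equation}
e_{k_*}\ge\beta/10.\label{barrier}
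\end{equation}

\emph{Step 5: conclusions.} Let $u(w)$ be $1$ for $w\le1/8$, zero for $w\ge1/4$,
and linear in between.

For odd particle number, the sign that flips at each atom is antiperiodic. Its
average over $[y,y+L]$ changes sign as $y$ goes round the ring, and has slope at
most $2/L$. Among $16$ equally spaced points $y_\alpha$, one therefore has
$w([y_\alpha,y_\alpha+L])\le1/8$. Split a state of energy $E$ by
Eq.~(\ref{part}), with $u_\alpha=u(w([y_\alpha,y_\alpha+L]))$. The cost is at most
$CN/L^2\le C(1+E)/L$, and every piece is admissible at level $k_*$. So
$E\ge\beta/12$ for large $L$. This is (i), and it shows that $\Omega$ has even $N$.

For even $N$, $\mathcal O=\av{w^2}$ with $w=w([0,L])$. The state $u(w)\Omega$ is
admissible at level $k_*$. Equations (\ref{IMS}) and (\ref{barrier}) give
\[
\frac\beta{10}\av{u(w)^2}\le\av{|\nabla u(w)|^2}\le\frac{256N}{L^2}\le\frac CL .
\]
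Thus $w>1/8$ with probability at least $1-C/(\beta L)$, which gives (ii) for large
$L$. Finally, Eq.~(\ref{par}) gives
\[
\varepsilon(\pm2k_F)\le\frac{8(20+\pi)^2}{\pi^2}\frac{E_F}N<500\frac{E_F}N,
\]
which is (iii). $\square$

\subsection{Proof of Eq.~(\ref{weak})}

Write $H=H_0+gV$. Let $n_{\rm qp}$ be the density in $\Omega$ of particles and
holes relative to the ideal Fermi sea. Since $g\le0$, $E_0$ is at most the
ideal-gas energy. The excess of $\av{H_0}$ over that energy is therefore at most
$|g|\av V\le C|g|L$, by Lemma~\ref{local}. Since $v_0>0$, the modes with
$|\xi|\le|g|^{1/2}$ have density at most $C(|g|^{1/2}+1/L)$. Hence
\begin{equation}
n_{\rm qp}\le C(|g|^{1/2}+1/L).\label{nqp}
\end{equation}

We have $\mathcal I_L(g)=\av{X\Omega,\varphi(\bar H)X\Omega}$, where
$X=\int\check f\,\psi^\dagger\sigma\psi\,dx$ and $\sigma=1$ or $\sigma^z$. The
function $\check f(x)=L^{-1}\sum_qf(q)e^{iqx}$ decays rapidly, uniformly in $L$.
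Define the norms $\|\Phi\|_\pm=\|(\bar H+1)^{\pm1/2}\Phi\|$.

Split $\psi=\psi_<+\psi_>$ with a smooth, compactly supported momentum cutoff that
equals $1$ on a neighborhood of $[-Q,Q]$. Let
$B=\int\check f\,\psi^\dagger\sigma\psi_<\,dx$. Translation invariance gives
$\|\psi_>(x)\Omega\|^2\le n_{\rm qp}$. Lemma~\ref{local} gives
$\int|\check f|\,\|\psi(x)\Phi\|\,dx\le C\|\Phi\|_+$. Therefore
\begin{equation}
\|(X-B)\Omega\|_-\le C\sqrt{n_{\rm qp}}.\label{XB}
\end{equation}

Let $B_t=e^{itH_0}Be^{-itH_0}$. Its momentum kernel is smooth and has compact
support. So $B_t$ and $[H_0,B]$ are bounded uniformly in $L$. The commutators
$[\psi(x),B_t]$ and $[\psi(x),B_t^\dagger]$ are annihilation operators of norm at
most $C(1+|t|)^2/(1+|x|)^2$. In the identity
\[
\av{\Phi,[V,B_t]\Omega}=\!\int\!dx\Big(\av{\Gamma\Phi,[\Gamma,B_t]\Omega}
-\av{[\Gamma,B_t^\dagger]\Phi,\Gamma\Omega}\Big),
\]
each commutator is a sum of two such operators multiplied by a component of
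$\psi(x)$. Applying Lemma~\ref{local} on each unit interval gives
\begin{equation}
\|[V,B_t]\Omega\|_-\le C(1+|t|)^2.
\end{equation}

Since $\bar HB\Omega=[H_0,B]\Omega+g[V,B]\Omega$, we get
$\|B\Omega\|_+^2\le C+C\|B\Omega\|_+$, so $\|B\Omega\|_+\le C$. Duhamel's formula,
\[
e^{it\bar H}B\Omega-B_t\Omega
=ig\int_0^te^{i(t-t')\bar H}[V,B_{t'}]\Omega\,dt',
\]
then shows that
\begin{equation}
|\av{B\Omega,e^{it\bar H}B\Omega}-\av{B^\dagger B_t}|\le C|g|(1+|t|)^3.
\label{duh}
\end{equation}

It remains to compare $\av{B^\dagger B_t}$ with its ideal-gas value. A double
Fourier series of the kernel writes $B$ as a sum of terms
$\psi^\dagger(u)\psi(u')$ with absolutely summable coefficients. The momentum wave
functions $u$ and $u'$ are uniformly bounded and have a common compact support.
The free evolution preserves both properties.

Normal order $B^\dagger B_t$ with respect to the Fermi sea. The constant term is
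the ideal-gas value. In every other term a smeared quasi-particle annihilator acts
on $\Omega$, in the bra or in the ket. By momentum conservation the resulting
vector has norm at most $C\sqrt{n_{\rm qp}}$, and the remaining factors are
bounded. The difference is thus at most $C\sqrt{n_{\rm qp}}$ for all $t$.

Now integrate Eq.~(\ref{duh}) against the Fourier transform of $\varphi$, which
decays rapidly. Because $\varphi$ has compact support, Eq.~(\ref{XB}) lets us
replace $B$ by $X$ with an error $C\sqrt{n_{\rm qp}}$. Equation (\ref{nqp}) then
gives Eq.~(\ref{weak}). $\square$

\end{document}
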